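\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mB}{{\mathcal B}}
\newcommand{\mC}{{\mathcal C}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\act}{\triangleright}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\FP}{\operatorname{FPdim}}

\begin{document}

\title{On the unipotent part of Vafa's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

By Etingof's generalization \cite{E} of Vafa's theorem \cite{V,AM}, the
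Casimir element $z$ of a braided finite tensor category over $\CC$ has a
unipotent power $z^N$. The subject of this paper is the size of its Jordan
blocks. We obtain the following results.

1. In a modular category, not necessarily semisimple, this size is given by
an exact formula. If the largest Jordan block of the twist has size $k+1$,
then
$$
m^{2k}=\sum_X\dim(X)\,\nu_m(P(X))\qquad\text{for all }m\ge1.
$$
Here $X$ runs over the simple objects in the block of the unit object, $P(X)$
is the projective cover of $X$, and $\nu_m$ is the $m$-th Frobenius-Schur
indicator. Moreover, one of these $P(X)$ has Frobenius-Perron dimension at
least $4^k$.

2. The size is always at most logarithmic in the dimension. In any braided
finite tensor category of Frobenius-Perron dimension $D>1$,
$$
(z^N-1)^{\lceil\log_4D\rceil}=0.
$$
For any Hopf algebra $H$ of dimension $D>1$ and quasi-exponent $N$, the
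Drinfeld element $u$ of the double of $H$ satisfies
$$
(u^N-1)^{\lceil\log_2D\rceil}=0.
$$
The second bound also holds for $z$ in the center of any finite tensor
category of dimension $D>1$. Both bounds are attained, for every value of the
exponent.

The Drinfeld element was shown to be quasiunipotent in \cite{EG2}. To our
knowledge, the only general bound on its Jordan blocks, or on those of $z$, has
been the obvious one by the length of a projective object, which is polynomial
in $D$. We do not improve the known estimates for $N$.

The proof starts from the determinant argument of \cite{V,E}, with a
determinant that sees the unipotent part of an automorphism instead of its
eigenvalues. This shows that the logarithm of the unipotent part of the twist
and its Fourier transform generate an action of $\mathfrak{sl}_2$. For small
quantum groups, related structures were found in \cite{K,FGST,LQ}. We then
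combine this action with a form of Bantay's formula \cite{B,NS} to find an
eigenvector, with eigenvalue $m^{2k}$, of the $m$-th Adams operation on
projective objects. The idea of deducing an exponential lower bound from an
eigenvalue of the second Adams operation is taken from Walker's proof of the
total rank conjecture \cite{W}. Our treatment of projective objects relies on
\cite{CW,GR}.

Throughout, tensor categories are rigid, finite and $\CC$-linear, with simple
unit object $\one$, as in \cite{EGNO}. A modular category is a ribbon tensor
category with non-degenerate braiding.

\section{Logarithmic determinant}

Let $A$ be a finite dimensional $\CC$-algebra. We write the Jordan
decomposition of $a\in A^\times$ as $a=a_{ss}a_{un}$. Let $\Tr:A\to V$ be a
trace with values in a finite dimensional vector space, i.e., a linear map
vanishing on commutators. We call $\Tr(\log a_{un})$ the logarithmic
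determinant of $a$.

\begin{proposition}\label{det}
The logarithmic determinant is a homomorphism $A^\times\to V$.
\end{proposition}

\begin{proof}
Write $A=A_0\oplus J$, where $J$ is the radical and $A_0$ is a semisimple
subalgebra. Then $A^\times=A_0^\times\ltimes\exp(J)$. Set
$g(a_0\exp x)=\Tr(x)$ for $a_0\in A_0^\times$, $x\in J$. By the
Campbell-Hausdorff formula and the conjugation invariance of $\Tr$, the map
$g:A^\times\to V$ is a homomorphism of algebraic groups. Since $V$ is
unipotent, $g$ kills semisimple elements.

If $x\in A$ is nilpotent and $x_0$ is its component in $A_0$, then
$g(\exp x)=dg(x)=\Tr(x-x_0)$. But $x_0$ is a nilpotent element of a semisimple
algebra, hence a sum of commutators. So $g(a)=\Tr(\log a_{un})$.
\end{proof}

\section{Class functions and colored links}

Until the end of Section \ref{main}, $\mC$ is a modular category with braiding
$\beta$ and twist $\theta$. Our convention is
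$\theta_{X\otimes Y}=\beta^2_{XY}(\theta_X\otimes\theta_Y)$, so that the
Casimir element of \cite{E} is $z=\theta^{-2}$.

Let $E$ be the algebra of endomorphisms of the identity functor of $\mC$. It is
a finite dimensional commutative algebra, whose local factors correspond to the
blocks of $\mC$. The block containing $\one$ is called principal. An element
$y\in E$ acts on a simple object $X$ by a scalar $y_X$, which depends only on
the block of $X$. Put $n=\log\theta_{un}\in E$, and define $k\ge0$ by
$$
n^k\ne0,\qquad n^{k+1}=0.
$$

Let $L=\int^XX^*\otimes X$ be the coend of $\mC$, and let $F=\Hom(\one,L)$ be
the algebra of class functions. It contains the characters $\chi_X$, which
depend only on the class of $X$ in the Grothendieck ring. The algebra $E$ acts
on $L$ by $1_{X^*}\otimes y_X$, and hence on $F$. We denote this action by
$y\act\varphi$. For simple $X$ we have $y\act\chi_X=y_X\chi_X$.

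We will use framed oriented tangles in which some closed components are
colored by elements of $F$, and the other components by objects (see
\cite{Ly,Vi}). To evaluate such a tangle, one cuts each component of the first
kind and pulls the two ends to the bottom of the diagram along a band. One then
applies the universal property of $L$ and composes with the colors. Since the
source of each color is $\one$, the result does not change when a band is
twisted or passed through a strand. So it is an isotopy invariant. The
following rules are immediate from the definitions.

(a) A component colored by $\varphi\psi$ is equivalent to two parallel copies
of it colored by $\varphi$ and $\psi$. The color $\chi_X$ is equivalent to the
color $X$.

(b) Increasing the framing of a component by $1$ is equivalent to replacing its
color $\varphi$ by $T\varphi:=\theta\act\varphi$.

(c) A $0$-framed positive meridian colored by $\varphi$ acts on a strand by an
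element $\Phi(\varphi)\in E$. If it encircles several strands, it acts on their
tensor product by the same element.

The Drinfeld map $\Phi:F\to E$ is a homomorphism of algebras, and it is an
isomorphism since $\mC$ is non-degenerate \cite{S1}. The value of the
$0$-framed unknot, $\eps(\varphi)=\Phi(\varphi)_\one$, is a character of $F$,
and $\eps(\chi_X)=\dim X$. The symmetry of the Hopf link gives
\begin{equation}\label{hopf}
\eps(\Phi(\varphi)\act\psi)=\eps(\Phi(\psi)\act\varphi).
\end{equation}

Put $\tau=\Phi^{-1}(\theta)$ and $\lambda=T\tau$. Recall two standard
properties of a nonzero integral $\Lambda\in F$ of the Hopf algebra $L$, which
come from its invariance under handle slides \cite{Ly,KL}. First,
$\Phi(T^{-1}\Lambda)$ is a nonzero multiple of $\theta$. Second, the image of
$\Phi(\Lambda)_X$ is a direct sum of copies of $\one$ for every $X$. By the
first property, $\lambda$ is a nonzero multiple of $\Lambda$, so $\lambda$ has
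the second property.

For $m\ge1$ consider the automorphism
$$
r_m=(\theta_X\otimes1)\,\beta_{X^{\otimes(m-1)},X}
$$
of $X^{\otimes m}$. It satisfies $r_m^m=\theta_{X^{\otimes m}}$. Define the
operator $\Psi_m:E\to E$ by letting $\Psi_m(y)_X$ be the partial trace of
$r_m\,y_{X^{\otimes m}}$ over the last $m-1$ factors. The next proposition is a
form of Bantay's formula.

\begin{proposition}\label{bantay}
$\Psi_m(\Phi(\varphi))=\Phi\bigl(\Phi(T^{-m}\varphi)\act\tau^m\bigr)$.
\end{proposition}

\begin{proof}
The left side is the value of a two-component link, cut open along its first
component. This component is the closure of the braid
$\sigma_1\cdots\sigma_{m-1}$, with framing $m$. The second component is the
axis of the braid, with framing $0$ and color $\varphi$. The closure of this
braid lies on the boundary of a tubular neighborhood of the axis, and goes once
along the axis and $m$ times around it. So the link is the closure of $m$ full
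twists on two strands.

A tangle with one open strand is determined by its closure with the
corresponding component marked. Thus, taking framings into account, the left
side is obtained from $\theta^m_{X\otimes Y}$ by closing the strand $Y$ and
giving it the color $T^{-m}\varphi$. By (c), we can replace
$\theta^m_{X\otimes Y}$ by a circle colored by $\tau^m$ around both strands.
The closed strand then becomes a $0$-framed meridian of this circle. Applying
(c) to this meridian, we get the right side.
\end{proof}

The case $m=1$ recovers the relations of the modular group action of \cite{Ly}
in the form that we need. Let $U:F\to F$ be multiplication by $\tau$, and let
$S\varphi=\Phi(\varphi)\act\lambda$.

\begin{corollary}\label{mod}
1) $S=TUT=UTU$. In particular, $S$ is invertible, and conjugation by $S$
interchanges $T$ and $U$.

2) Conjugation by $S$ takes multiplication by $\psi\in F$ to the action of
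$\Phi(\psi)\in E$.
\end{corollary}

\begin{proof}
Since $\Psi_1(y)=\theta y$, Proposition \ref{bantay} gives
$U\varphi=\Phi(T^{-1}\varphi)\act\tau=T^{-1}ST^{-1}\varphi$. So $S=TUT$. It is
clear that $S(\psi\varphi)=\Phi(\psi)\act S\varphi$, which proves 2). For
$\psi=\tau$ this says that $SU=TS$, i.e., $UTU=TUT$.
\end{proof}

\section{The $\mathfrak{sl}_2$-triple of the twist}

Let $e=\log T_{un}$ and $f=\log U_{un}$. Thus $e$ is the action of $n$ on $F$,
and $f$ is multiplication by $\Phi^{-1}(n)$. We first show that $e$ is a
differential operator of order at most two on the commutative algebra $F$.

\begin{proposition}\label{second}
1) For $\varphi,\psi\in F$, regarded as multiplication operators,
$[[e,\varphi],\psi]$ is multiplication by an element of $F$. The operator $e$
commutes with all idempotents of $F$.

2) For $x,y\in E$, regarded as operators on $F$, $[[f,x],y]$ is the action of
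an element of $E$. The operator $f$ commutes with all idempotents of $E$.
\end{proposition}

\begin{proof}
The framed pure braid group on three strands acts on the functor
$X_1\otimes X_2\otimes X_3$. Let $A$ be the span of its image. This is a finite
dimensional algebra, since it embeds into $\End(G^{\otimes3})$ for a projective
generator $G$.

Fix $\varphi_1,\varphi_2,\varphi_3\in F$. Close a framed pure braid $b$ around
an open strand, and color the three closed components by the $\varphi_i$. This
gives an element of $E$, which we write as $\Phi(\Tr(b))$. By construction,
$\Tr(b)$ depends linearly on the image of $b$ in $A$. By isotopy invariance,
$\Tr(bb')=\Tr(b'b)$. So $\Tr:A\to F$ is a trace.

Let $\theta_I$ be the full framed twist of the strands in
$I\subset\{1,2,3\}$. Here $\theta_{13}$ is a suitable conjugate of
$\theta_{12}$ by a braid interchanging the last two strands. We have the
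lantern relation
$$
\theta_{12}\theta_{13}\theta_{23}=\theta_{123}\theta_1\theta_2\theta_3.
$$
By (a) and (b),
$\Tr(\theta_I^j)=T^j(\prod_{i\in I}\varphi_i)\prod_{i\notin I}\varphi_i$ for all
$j$. Since $n$ is a polynomial in $\theta$, the logarithmic determinant of
$\theta_I$ is $e(\prod_{i\in I}\varphi_i)\prod_{i\notin I}\varphi_i$. So by
Proposition \ref{det},
\begin{multline*}
e(\varphi_1\varphi_2)\varphi_3+e(\varphi_1\varphi_3)\varphi_2
+e(\varphi_2\varphi_3)\varphi_1\\
=e(\varphi_1\varphi_2\varphi_3)+e(\varphi_1)\varphi_2\varphi_3
+e(\varphi_2)\varphi_1\varphi_3+e(\varphi_3)\varphi_1\varphi_2.
\end{multline*}
This means that $[[e,\varphi_1],\varphi_2]$ is multiplication by
$e(\varphi_1\varphi_2)-e(\varphi_1)\varphi_2-e(\varphi_2)\varphi_1$. If
$\pi\in F$ is an idempotent, it follows that $[\pi,e]=(\ad\pi)^3e=0$. This
proves 1), and 2) follows on conjugating by $S$.
\end{proof}

\begin{proposition}\label{sl2}
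The operators $e$, $h=[f,e]$, $-f$ satisfy the standard relations of
$\mathfrak{sl}_2$. The largest weight of $F$ is $k$.
\end{proposition}

\begin{proof}
The operators $T_{ss}$ and $U_{ss}$ are linear combinations of idempotents of
$E$ and $F$, respectively. So they commute with both $e$ and $f$. Taking
logarithms of the unipotent parts in $TUT^{-1}=U^{-1}TU$, we get
$\exp(\ad e)f=\exp(-\ad f)e$. By Proposition \ref{second}, both series stop at
the quadratic term. The linear terms cancel, so
$$
\tfrac12[e,[e,f]]-e=\tfrac12[f,[f,e]]-f.
$$
The left side is the action of some $y\in E$, and the right side is
multiplication by some $\psi\in F$. Applying them to $1=\chi_\one$, we find
that $\psi=y_\one\cdot1$. So both sides are scalars, and they vanish since they
have trace zero. Hence $[h,e]=2e$ and $[h,f]=-2f$.

Finally, $E$ acts faithfully on $F$ by Corollary \ref{mod}. So $e^k\ne0$ and
$e^{k+1}=0$.
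\end{proof}

Let $\pi_0\in E$ be the idempotent of the principal block, and let
$F_0=\Phi^{-1}(\pi_0E)$. This is the local factor of $F$ on which $\eps$ is
supported. It is an $\mathfrak{sl}_2$-submodule by Proposition \ref{second}(1).

\begin{proposition}\label{weight}
The functional $\eps$ vanishes on all weight spaces of $F$ of weight different
from $k$. Hence, if $f\varphi=0$, then
\begin{equation}\label{top}
\eps(\exp(xe)\varphi)=\frac{x^k}{k!}\,\eps(e^k\varphi),\qquad x\in\CC.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{second}(1), $h$ is the sum of a derivation of $F$ and a
multiplication operator. In characteristic zero, a derivation of a finite
dimensional commutative algebra takes values in the radical. So
$\eps\circ h=w\eps$ for some $w$. Also $\eps\circ f=0$, since $n_\one=0$.
Therefore $F_0$ contains a highest weight vector $v$ of weight $w$ with
$\eps(v)\ne0$. We have $f^jv\ne0$ exactly when $j\le w$. Since $v$ is
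invertible in $F_0$, this means that $n^j\pi_0\ne0$ exactly when $j\le w$.

On the other hand, $\pi_0\act F$ is an $\mathfrak{sl}_2$-submodule by
Proposition \ref{second}(2). It contains $1$, and $f^k1=\Phi^{-1}(n^k)\ne0$.
So $e^k\ne0$ on this submodule, i.e., $n^k\pi_0\ne0$. Thus $w=k$.

If $f\varphi=0$, then $\varphi=\sum_{i=0}^k\varphi_i$, where $\varphi_i$ is
killed by $f$ and has weight $-i$. The vector $e^j\varphi_i$ can be nonzero of
weight $k$ only for $i=j=k$. This proves (\ref{top}).
\end{proof}

\section{Traces on projective objects}

Recall from \cite{GKP,GR} that $\mC$ has a modified trace. This is a family of
linear functions $t_P:\End(P)\to\CC$, for projective $P$, which is cyclic and
compatible with left and right partial traces, and for which the pairings
$\Hom(P,Q)\times\Hom(Q,P)\to\CC$ are non-degenerate. In particular, the Cartan
matrix $[P(X):Y]$ is symmetric.

By non-degeneracy, for each object $X$ there is a unique $s_X\in E$ such that
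$$
t_P(s_Xa)=\Tr(a|_{\Hom(P,X)})
$$
for all projective $P$ and all $a\in\End(P)$. It depends only on the class of
$X$ in the Grothendieck group. The elements $s_X$ for simple $X$ are linearly
independent and satisfy $ys_X=y_Xs_X$ for $y\in E$. Let $R$ be their span (the
Reynolds ideal). A trace on a finite dimensional algebra is a linear
combination of characters if and only if it kills nilpotent elements. So $R$
consists of the $y\in E$ such that $t_P(ya)=0$ for all $P$ and all nilpotent
$a\in\End(P)$. For $y\in R$ we have $ny=0$ and
\begin{equation}\label{expand}
y=\sum_{X\text{ simple}}t_{P(X)}(y)\,s_X.
\end{equation}

The nonzero element $\Phi(\lambda)$ vanishes on $P(X)$ for $X\ne\one$, and on
$P(\one)$ it factors through $\one$. So it is proportional to $s_\one$. We
normalize $t$ so that $\Phi(\lambda)=s_\one$. In particular, $\lambda\in F_0$.

For $y\in E$, let $\tr_X(y)\in E$ be the element whose value on $Y$ is the
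partial trace of $y_{Y\otimes X}$ over $X$. Then
$t_P(\tr_X(y)a)=t_{P\otimes X}(y(a\otimes1))$, so $\tr_X(s_\one)=s_{X^*}$. Also,
by rule (c),
\begin{equation}\label{ptr}
\tr_X(\Phi(\varphi))=\Phi(\Phi(\chi_X)\act\varphi).
\end{equation}
Hence
\begin{equation}\label{sx}
\Phi^{-1}(s_{X^*})=\Phi(\chi_X)\act\lambda.
\end{equation}
In particular, the characters of simple objects are linearly independent. Let
$K\subset E$ be the subalgebra spanned by all the $\Phi(\chi_X)$.

\begin{lemma}\label{idem}
$K$ contains all idempotents of $E$.
\end{lemma}

\begin{proof}
Let $I$ be the span of the $s_P$ for projective $P$ (the Higman ideal). For
simple $X$ we have $s_{P(X)}\ne0$ and $ys_{P(X)}=y_Xs_{P(X)}$. So $I$ is an
ideal of $E$, and its annihilator is the radical of $E$.

We claim that $I\subset K$. This is known from \cite{CW,GR}, but we recall the
argument. For projective $P,Q$ and $a\in\End(Q)$ we have
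$$
t_Q(\Phi(\chi_P)a)=t_{Q\otimes P}(\beta^2_{QP}(a\otimes1)).
$$
We compute the right side by taking the partial trace over $Q$, which is
additive on exact sequences respected by $a$. For nilpotent $a$ we get zero, so
$\Phi(\chi_P)\in R$. For $a=1$ we get $\sum_Y[Q:Y]\,t_P(\Phi(\chi_Y))$, with
the sum over simple $Y$. By (\ref{expand}) and the symmetry of the Cartan
matrix,
$$
\Phi(\chi_P)=\sum_Yt_P(\Phi(\chi_Y))\,s_{P(Y)}\in I.
$$
The span of the $\Phi(\chi_P)$ and the space $I$ both have dimension equal to
the rank of the Cartan matrix. So they coincide, which proves the claim.

Now let $R'$ be the space of $y\in E$ such that $t_P(y)=0$ for all projective
$P$. Then $E=R\oplus R'$, and $R'$ is stable under the operators $\tr_X$. Pull
this decomposition back along the bijection $y\mapsto\Phi(y\act\lambda)$. By
(\ref{ptr}) and (\ref{sx}), we get $E=K\oplus K'$ with $KK'\subset K'$. Then
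$IK'\subset I\cap K'=0$, so $K'$ lies in the radical of $E$. Thus $K$ maps onto
the quotient of $E$ by its radical, and the lemma follows.
\end{proof}

Define a linear functional $\ell$ on $E$ by
$$
\ell(y)=\eps(e^k\Phi^{-1}(y)).
$$
Let $B_0$ be the set of isomorphism classes of simple objects in the principal
block.

\begin{proposition}\label{ell}
There is a number $\delta\ne0$ such that, for simple $X$, we have
$\ell(s_X)=\delta\dim X$ if $X\in B_0$, and $\ell(s_X)=0$ otherwise.
\end{proposition}

\begin{proof}
By (\ref{sx}) and (\ref{hopf}),
$$
\ell(s_{X^*})=\eps(\Phi(\chi_X)\act e^k\lambda)
=\eps(\Phi(e^k\lambda)\act\chi_X)=\Phi(e^k\lambda)_X\dim X.
$$
Since $e^k\lambda\in F_0$, the scalar $\Phi(e^k\lambda)_X$ is zero for
$X\notin B_0$. For $X\in B_0$ it equals $\delta:=\eps(e^k\lambda)$. Duality
preserves $B_0$ and dimensions, so it remains to show that $\delta\ne0$.

Let $\varphi=\theta_{ss}^{-1}\act\lambda$. By Lemma \ref{idem} and (\ref{sx}),
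$\Phi(\varphi)\in R$. In particular, $f\varphi=0$. Since
$\exp(-e)\varphi=T^{-1}\lambda=\tau$, formula (\ref{top}) gives
$$
1=\theta_\one=\eps(\tau)=\frac{(-1)^k}{k!}\,\ell(\Phi(\varphi)).
$$
So $\ell$ does not vanish on $R$, and hence $\delta\ne0$.
\end{proof}

\section{Jordan blocks of the twist in a modular category}\label{main}

For a projective object $P$ and a simple object $Y$, let
$$
\nu_m^Y(P)=\Tr\bigl(r_m|_{\Hom(P^{\otimes m},Y)}\bigr).
$$
For $Y=\one$ the operator $r_m$ is the cyclic rotation, so
$\nu_m(P):=\nu_m^\one(P)$ is the $m$-th Frobenius-Schur indicator of $P$. One
should think of $\sum_Y\nu_m^Y(P)P(Y)$ as the result of applying the $m$-th
Adams operation to $P$.

\begin{theorem}\label{formula}
Let $\mC$ be a modular category, and let $k+1$ be the size of the largest
Jordan block of its twist.

1) For every $m\ge1$ and every simple object $Y$,
$$
\sum_{X\in B_0}\dim(X)\,\nu_m^Y(P(X))=
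\begin{cases}m^{2k}\dim Y,&Y\in B_0,\\0,&Y\notin B_0.\end{cases}
$$
In particular, $m^{2k}=\sum_{X\in B_0}\dim(X)\,\nu_m(P(X))$.

2) There is $X\in B_0$ such that $\FP P(X)\ge4^k$.
\end{theorem}

\begin{proof}
For projective $P$ and $a\in\End(P)$ we have
$$
t_P(a\Psi_m(s_Y))=t_{P^{\otimes m}}((a\otimes1)r_ms_Y)
=\Tr\bigl((a\otimes1)r_m|_{\Hom(P^{\otimes m},Y)}\bigr).
$$
By naturality, $((a\otimes1)r_m)^m=a^{\otimes m}\theta_{P^{\otimes m}}$. So
this trace vanishes for nilpotent $a$. Thus $\Psi_m(s_Y)\in R$, and by
(\ref{expand}),
\begin{equation}\label{adams}
\Psi_m(s_Y)=\sum_{X\text{ simple}}\nu_m^Y(P(X))\,s_X.
\end{equation}

Let us compute $\ell(\Psi_m(s_Y))$ in another way. Put
$\varphi=\Phi^{-1}(s_Y)$. By Proposition \ref{bantay} and (\ref{hopf}),
$$
\ell(\Psi_m(s_Y))=\eps\bigl(\Phi(f^kT^{-m}\varphi)\act\tau^m\bigr)
=\eps(T^mf^kT^{-m}\varphi).
$$
Since $T_{ss}$ commutes with $e$ and $f$, this equals
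$\eps(\exp(me)f^k\exp(-me)\varphi)$.

We have $f\varphi=0$, because $ns_Y=0$. Let $\varphi_k$ be the component of
$\varphi$ of weight $-k$. The other components generate
$\mathfrak{sl}_2$-modules of dimension at most $k$, on which $e^k$ and $f^k$
vanish. Also $f^ke^j\varphi_k=0$ for $j\ne k$, and
$f^ke^k\varphi_k=(-1)^k(k!)^2\varphi_k$. Therefore
$$
f^k\exp(-me)\varphi=m^kk!\,\varphi_k.
$$
Applying (\ref{top}), we get
$$
\ell(\Psi_m(s_Y))=m^{2k}\eps(e^k\varphi_k)=m^{2k}\ell(s_Y).
$$
Now 1) follows from (\ref{adams}) and Proposition \ref{ell}, after dividing by
$\delta$.

To prove 2), write $p_X=\FP P(X)$. The square of $r_2$ acts on
$\Hom(P(X)^{\otimes2},Y)$ by $\theta_Y$, which is a root of unity by
\cite[Theorem 4.1]{E}. So $|\nu_2^Y(P(X))|$ is at most the dimension of this
space, which is the multiplicity of $P(Y)$ as a direct summand of
$P(X)^{\otimes2}$. Hence $\sum_Y|\nu_2^Y(P(X))|\,p_Y\le p_X^2$. By 1),
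$$
4^k\sum_{Y\in B_0}|\dim Y|\,p_Y\le\sum_{X\in B_0}|\dim X|\,p_X^2.
$$
The sum on the left is positive, since $\one\in B_0$. So $p_X\ge4^k$ for some
$X\in B_0$.
\end{proof}

{\bf Remark.} For the small quantum group $u_q(\mathfrak{sl}_2)$ at an odd root
of unity, $B_0$ consists of two objects, of dimensions $1$ and $-1$. The second
indicators of their projective covers are $2$ and $-2$, and $k=1$. For the
modular category of $k$ pairs of symplectic fermions (see the last section of
\cite{GR}), both indecomposable projectives of the principal block have
dimension $4^k$, and the twist has a Jordan block of size $k+1$. So 2) is sharp
for every $k$.

{\bf Remark.} If the modules over a vertex operator algebra form a modular
category, then $\theta=e^{2\pi iL_0}$. So Theorem \ref{formula} computes the
size of the largest Jordan block of $L_0$ on these modules.

The proof also gives the following.

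\begin{corollary}\label{poly}
1) The functions $m\mapsto\nu_m^Y(P)$ are quasipolynomials, and the largest of
their degrees is $2k$.

2) $k=0$ if and only if $\mC$ is semisimple.
\end{corollary}

\begin{proof}
Since $\theta_{ss}$ has finite order, $T^{-m}$ and $\tau^m$ are
quasipolynomials in $m$ of degree $k$. So the degrees in 1) are at most $2k$ by
Proposition \ref{bantay} and (\ref{adams}). The value $2k$ is attained by
Theorem \ref{formula}.

If $k=0$, then $\Phi(\lambda)_\one=\delta\ne0$. So $\Phi(\lambda)$ is
invertible on $P(\one)$. As it factors through $\one$, the unit object is
projective, and $\mC$ is semisimple. The converse is clear.
\end{proof}

\section{Unipotency index of a tensor category}

We now remove the assumption of modularity. Let $\mB$ be any braided tensor
category and $z$ its Casimir element \cite{E}, so that
\begin{equation}\label{cas}
z_{X\otimes Y}=(z_X\otimes z_Y)(\beta^2_{XY})^{-2}.
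\end{equation}
Let $k(\mB)$ be the largest $k\ge0$ such that $(\log z_{un})^k\ne0$. For a
modular category this is the number $k$ used above. For an arbitrary tensor
category $\mC$, define its {\it unipotency index} by $\ind(\mC)=k(Z(\mC))$,
where $Z(\mC)$ is the Drinfeld center. Like the quasi-exponent of \cite{E}, it
is a Morita invariant.

\begin{proposition}\label{index}
1) $k(\mB\boxtimes\mB')=k(\mB)+k(\mB')$.

2) If $\mB$ is braided, then $\ind(\mB)\ge2k(\mB)$.

3) Let $H$ be a finite dimensional Hopf algebra and $u$ the Drinfeld element of
its double. Then the largest Jordan block of $u$ has size $\ind(\Rep H)+1$.
\end{proposition}

\begin{proof}
Suppose that $x,y$ are endomorphisms with $x^i\ne0=x^{i+1}$ and
$y^j\ne0=y^{j+1}$. Then
$(x\otimes1+1\otimes y)^{i+j}=\binom{i+j}{i}x^i\otimes y^j\ne0$, and the next
power vanishes. This gives 1).

The center $Z(\mB)$ contains $\mB$, and also $\mB$ with the reversed braiding,
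whose Casimir element is $z^{-1}$. If $X$ lies in the first subcategory and $Y$
in the second, then $\beta^2_{XY}=1$. So $z_{X\otimes Y}=z_X\otimes z_Y$ in
$Z(\mB)$, and the same computation gives 2).

In 3) we have $z=uS(u)$, where $S$ now denotes the antipode. The element
$g=uS(u)^{-1}$ is grouplike, hence of finite order, and $u^2=zg$. Since $z$ is
central, $u_{un}^2=z_{un}$.
\end{proof}

\begin{theorem}\label{log}
Let $\mC$ be a tensor category of Frobenius-Perron dimension $D>1$.

1) $2^{\ind(\mC)}<D$.

2) If $\mC$ is braided, then $4^{k(\mC)}<D$.
\end{theorem}

\begin{proof}
By Proposition \ref{index}(2), it suffices to prove 1).

For a tensor category $\mathcal A$, let $p(\mathcal A)$ be the largest
Frobenius-Perron dimension of an indecomposable projective object. The left
adjoint of the forgetful functor $Z(\mathcal A)\to\mathcal A$ preserves
projectives and multiplies dimensions by $\FP\mathcal A$ (see
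\cite[Lemma 6.2.4, Theorem 7.16.6]{EGNO}). By adjunction, every indecomposable
projective of $Z(\mathcal A)$ is a summand of the image of an indecomposable
projective of $\mathcal A$. Hence
\begin{equation}\label{proj}
p(Z(\mathcal A))\le\FP(\mathcal A)\,p(\mathcal A).
\end{equation}

Let $\mB=Z(\mC)$. It is unimodular, and $\FP\mB=D^2$ \cite{EGNO}. It need not
be ribbon, so we adjoin a twist, as in \cite{RT}. Let $\widetilde\mB$ be the
category of pairs $(X,\vartheta)$, where $X\in\mB$ and $\vartheta$ is an
automorphism of $X$ with $\vartheta^2=z_X^{-1}$. By (\ref{cas}) it is a ribbon
category with twist $\vartheta$, tensor product
$(X\otimes X',\beta^2(\vartheta\otimes\vartheta'))$, and duality
$(X^*,\vartheta^*)$.

The element $z^{-1}$ has a square root $v$ in the algebra of endomorphisms of
the identity functor of $\mB$, with $v_\one=1$. Decomposing each object by the
involution $\vartheta v^{-1}$, we see that $\widetilde\mB\simeq\mB\oplus\mB$ as
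an abelian category. It follows that $\widetilde\mB$ is unimodular and that
$$
\FP\widetilde\mB=2D^2,\qquad p(\widetilde\mB)=p(\mB),\qquad
k(\widetilde\mB)=\ind(\mC).
$$

A unimodular ribbon category is spherical in the sense of Douglas,
Schommer-Pries and Snyder \cite[Proposition 3.13]{LW}, and the center of such a
spherical category is modular \cite[Theorem 5.11]{S2}. So Theorem
\ref{formula}(2) applies to $Z(\widetilde\mB)$. Using Proposition
\ref{index}(2), and (\ref{proj}) twice, we get
$$
16^{\ind(\mC)}\le4^{k(Z(\widetilde\mB))}\le p(Z(\widetilde\mB))
\le2D^2p(\mB)\le2D^3p(\mC).
$$

Apply this inequality to $\mC^{\boxtimes j}$. The index is additive by
Proposition \ref{index}(1), while $D$ and $p$ are multiplicative. Taking
$j$-th roots and letting $j\to\infty$, we obtain
$$
16^{\ind(\mC)}\le D^3p(\mC).
$$
Finally, $\mC$ has at least two simple objects, since $D>1$ and $\one$ has no
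self-extensions \cite[Theorem 2.17]{EO}. As $D=\sum_X\FP(X)\FP P(X)$, it
follows that $p(\mC)<D$. This proves 1).
\end{proof}

\begin{corollary}\label{final}
1) Let $\mC$ be a braided tensor category of Frobenius-Perron dimension $D>1$,
and let $z^N$ be unipotent. Then $(z^N-1)^{\lceil\log_4D\rceil}=0$.

2) Let $H$ be a Hopf algebra over $\CC$ of finite dimension $D>1$ and
quasi-exponent $N$. Then $(u^N-1)^{\lceil\log_2D\rceil}=0$.
\end{corollary}

\begin{proof}
If an integer $k$ is less than a real number $x$, then $k+1\le\lceil x\rceil$.
So both statements follow from Theorem \ref{log} and Proposition
\ref{index}(3).
\end{proof}

{\bf Remark.} Both bounds are attained. Let $V$ be an odd vector space with
basis $x_1,\dots,x_k$, and let $y_1,\dots,y_k$ be the dual basis. Consider the
category $\mB_k$ of supermodules over $\wedge(V\oplus V^*)$, with the R-matrix
$\exp(\sum x_i\otimes y_i)$. It has dimension $2\cdot4^k$, and its twist
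$\exp(\sum x_iy_i)$ has a Jordan block of size $k+1$. So the exponent in
Corollary \ref{final}(1) cannot be lowered. Further, $\wedge(V\oplus V^*)$ is
the double of the Hopf superalgebra $\wedge V$. So $\mB_k$ is a braided
subcategory of $Z(\Rep H)$ for the Hopf algebra
$H=\wedge V\rtimes\CC[\mathbb Z/2]$ of dimension $2^{k+1}$, and the exponent in
Corollary \ref{final}(2) cannot be lowered either.

{\bf Remark.} By (\ref{cas}), the logarithm of the unipotent part of
$\beta^2_{XY}$ is a sum of three commuting operators whose $(k(\mC)+1)$-th
powers vanish. So in a braided tensor category of dimension $D>1$, the Jordan
blocks of the squared braiding have size less than $3\log_4D+1$.

\end{document}
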